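\documentclass[amsmath,prl,aps,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb}

\newcommand{\dd}{{\rm d}}
\newcommand{\TE}{{\rm TE}}
\newcommand{\TM}{{\rm TM}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cD}{{\cal D}}
\newcommand{\bk}{{\bf k}}
\newcommand{\hk}{\hat{\bf k}}
\newcommand{\hz}{\hat{\bf z}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bn}{{\bf n}}
\newcommand{\Rea}{{\rm Re}\,}

\begin{document}
\title{Impedance and the sign of the Casimir force on a body of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a magnetodielectric body can be repelled by a flat mirror
across vacuum. The body may have any shape and may be inhomogeneous,
anisotropic and dispersive. The mirror may have any layering that is
isotropic in its plane. We prove that if $\epsilon\ge\mu\ge1$ at
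imaginary frequencies in both, the force is attractive at every
distance and temperature, to all orders in multiple scattering. This
threshold is sharp. We also bound the repulsion that remains possible,
and show that a mirror with $\epsilon=\mu$ attracts every body with
$\epsilon,\mu\ge1$. Isotropy of the mirror is essential: two identical
uniaxial plates with arbitrarily small $\mu/\epsilon$ along their axes
can repel with more than a quarter of the ideal Casimir pressure.
\end{abstract}
\maketitle

Two ideal conducting plates in vacuum attract \cite{Casimir}, whereas
an ideal conductor and an infinitely permeable plate repel
\cite{Boyer}. Kenneth, Klich, Mann and Revzen \cite{KKMR} mapped the
region between these extremes for two homogeneous, nondispersive
half-spaces. They found that at large $\epsilon$ and $\mu$ the sign is
set by the impedances $Z=\sqrt{\mu/\epsilon}$, with repulsion from an
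ideal conductor beginning at $Z\approx1.037$.

Such impedances are hard to find at the relevant frequencies
\cite{Iannuzzi}, and much later work has asked whether dispersion,
layering or microstructure can help
\cite{Henkel,Pirozhenko,Rosa,Zhao,Shelden}. In particular, Pirozhenko
and Lambrecht \cite{Pirozhenko} noted that a nonmagnetic half-space
attracts a homogeneous one with $1\le\mu\le\epsilon$. The magnetic
results in these works concern laterally uniform plates, so that any
structure enters through an effective medium.

For general shapes two kinds of theorem are available. Bodies that are
mirror images of each other attract \cite{KK06,Bachas}. Rahi, Kardar
and Emig \cite{RKE} showed that bodies with $\epsilon>1$ and $\mu\le1$
cannot be stably levitated, and are not repelled by a uniform slab of
the same class. Their proof needs a scattering potential of definite
sign. As they point out, this is lost when $\epsilon$ and $\mu$ both
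exceed one, which is the case of every material proposed in
\cite{KKMR}. Since shape alone can reverse a Casimir force
\cite{Levin}, one may wonder whether a well-shaped magnetic body with
$\mu\le\epsilon$ could be repelled by a plate.

In this Letter we prove that it cannot, if the plate is isotropic in
its plane and also has $\mu\le\epsilon$. We split the exact force into
parts that are even and odd under electric--magnetic duality. The odd
part is controlled by the ordering of $\epsilon$ and $\mu$. The even
part is always attractive, because the materials do not carry signals
faster than light. We use units $\hbar=c=k_B=1$.

The pair interaction shows why the answer is not evident. Take two
particles separated by a large distance $R$ along $z$. Let $A$ be
polarizable only along $x$, and $B$ only along $y$. The
electric--electric and magnetic--magnetic terms of the retarded
potential \cite{Feinberg} then vanish, leaving
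\begin{equation}\label{pair}
U(R)=\frac{7}{8\pi R^7}
\big(\alpha_E^A\alpha_M^B+\alpha_M^A\alpha_E^B\big).
\end{equation}
This is repulsive however small $\alpha_M/\alpha_E$ may be. An
ordering of the local responses therefore cannot fix the sign without
some geometric input.

Consider a bounded body in $z\ge0$ and a mirror in $z\le-a$. At each
frequency $\omega=i\xi$, $\xi>0$, the body has real, symmetric,
bounded tensors $\epsilon(\bx),\mu(\bx)\ge1$. Inequalities between
tensors are meant as quadratic forms. The mirror has bounded tensors
\[
\epsilon_m={\rm diag}(\epsilon_\|,\epsilon_\|,\epsilon_\perp)\ge1,
\quad
\mu_m={\rm diag}(\mu_\|,\mu_\|,\mu_\perp)\ge1,
\]
with arbitrary dependence on $z$. Neither object is entirely vacuum.
Ideal conductors are understood as limits $\epsilon\to\infty$, and
inherit the non-strict form of our inequalities.

We work with six-component fields $({\bf E},{\bf H})\in L^2$ and put
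\[
J({\bf E},{\bf H})=(-{\bf H},{\bf E}),\qquad
S({\bf E},{\bf H})=({\bf E},-{\bf H}).
\]
Let $\chi={\rm diag}(\epsilon-1,\mu-1)$ for the body, and define
$\chi_m$ in the same way for the mirror. By Maxwell's equations,
polarization and magnetization sources $p=({\bf P},{\bf M})$ produce
the field $-Gp$, where
\begin{equation}\label{L}
G=L^{-1},\quad L=1+\chi+\chi_m+\cD,\quad
\cD=\xi^{-1}J\,\nabla\times.
\end{equation}
Since $\cD$ is skew-adjoint, $G$ is bounded. Also $SL$ is
self-adjoint, so $SG=G^\dagger S$. The $T$ operator of the body
{\it in the presence of the mirror} is
\begin{equation}\label{T}
\cT=\chi-\chi G\chi,
\end{equation}
and $Q=S\cT$ is self-adjoint, though in general indefinite.

For a lateral wave vector $\bk=k\hk$, with
$\hk=(\cos\phi,\sin\phi,0)$, set
\[
\kappa=\sqrt{\xi^2+k^2},\quad \bs=\hz\times\hk,\quad
\bu=(\kappa\hk+ik\hz)/\xi,
\]
and $\bar\bu=(\kappa\hk-ik\hz)/\xi$. The vacuum waves leaving the
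mirror are
\begin{equation}\label{waves}
\begin{split}
\Psi_\TM&=(\bu,\bs)\,e^{i\bk\cdot\bx-\kappa z},\\
\Psi_\TE&=(\bs,-\bu)\,e^{i\bk\cdot\bx-\kappa z}.
\end{split}
\end{equation}
The waves approaching it are $(-\bar\bu,\bs)$ and $(\bs,\bar\bu)$
times $e^{i\bk\cdot\bx+\kappa z}$. The plane wave expansion of the
vacuum dyadic $(\xi^2-\nabla\nabla)e^{-\xi R}/4\pi R$ shows that a
source $p$ emits them with amplitudes
$(\xi^2/2\kappa)\langle S\Psi_\TM,p\rangle$ and
$-(\xi^2/2\kappa)\langle S\Psi_\TE,p\rangle$. Hence, in $z\ge0$, the
Green operator of the mirror alone is $G_m=G_0-\Gamma$, where
$G_0=(1+\cD)^{-1}$ and
\begin{multline}\label{Gamma}
\Gamma=\int\frac{\dd^2k}{(2\pi)^2}\frac{\xi^2e^{-2\kappa a}}{2\kappa}
\Big(r_\TM|\Psi_\TM\rangle\langle S\Psi_\TM|\\
-r_\TE|\Psi_\TE\rangle\langle S\Psi_\TE|\Big).
\end{multline}
Here $r_\TM$ and $r_\TE$ are the reflection coefficients of the
mirror, equal to $+1$ and $-1$ for an ideal conductor. Restricted to
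the body, $\Gamma$ is trace class.

The interaction free energy is given by the scattering formula
\cite{KK08,Rahi09}
\[
{\cal E}=T{\sum_{n\ge0}}'\ln\det(1-\cT_0\Gamma),\qquad
\cT_0=(1+\chi G_0)^{-1}\chi.
\]
The sum runs over $\xi=2\pi nT$. The $n=0$ term has half weight and is
defined as the limit $\xi\to0$. At $T=0$ the sum becomes
$\int_0^\infty\dd\xi/2\pi$. We have
\[
(1-\cT_0\Gamma)^{-1}\cT_0=(1+\chi G_m)^{-1}\chi=\cT,
\]
so the force is
$F=-\partial_a{\cal E}=T\sum'{\rm Tr}\,\cT\partial_a\Gamma$. Define
the real numbers
\[
t_\TM=\langle\Psi_\TM,Q\Psi_\TM\rangle,\quad
t_\TE=-\langle\Psi_\TE,Q\Psi_\TE\rangle,
\]
and write $t_\pm=t_\TM\pm t_\TE$ and $r_\pm=r_\TM\pm r_\TE$. Then
\begin{equation}\label{F}
F=-\frac T2{\sum_{n\ge0}}'\int\frac{\dd^2k}{(2\pi)^2}\,
\xi^2e^{-2\kappa a}\,(r_+t_++r_-t_-).
\end{equation}
Negative $F$ means attraction. All multiple reflections are contained
in $t_\pm$.

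Although $t_\pm$ cannot be computed for a general shape, the sign of
(\ref{F}) can be found.

{\bf Theorem.} {\it Let $\epsilon_m\ge\mu_m$. Let two bodies $A$ and
$B$, placed one at a time in front of this mirror, satisfy
$\epsilon_A\ge\mu_B$ and $\epsilon_B\ge\mu_A$ at every point and every
$\xi>0$. Then, for all $a>0$ and $T\ge0$,
\begin{equation}\label{main}
F_A+F_B<0.
\end{equation}
In particular, every body with $\epsilon\ge\mu$ is attracted. The same
holds with $\epsilon$ and $\mu$ interchanged in all the hypotheses.}

The proof has three steps, each at a fixed $\xi>0$ and $k>0$.

(i) {\it Every mirror has $r_+>0$. If $\epsilon_m\ge\mu_m$, then also
$r_-\ge0$.}

For either polarization $r=(\kappa-y)/(\kappa+y)$, where
\begin{equation}\label{y}
y_\TE=\min_{e(-a)=1}\int_{-\infty}^{-a}\!\dd z
\Big[\frac{e'^2}{\mu_\|}+
\Big(\frac{k^2}{\mu_\perp}+\xi^2\epsilon_\|\Big)e^2\Big],
\end{equation}
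and $y_\TM$ is given by the same expression with
$\epsilon\leftrightarrow\mu$. Indeed, the minimizer $e$ solves the TE
wave equation, and $y_\TE=p_e(-a)$ with $p_e=e'/\mu_\|$. If
$\epsilon_m\ge\mu_m$, each coefficient in (\ref{y}) is at least its TM
counterpart. So $y_\TE\ge y_\TM$ and $r_-\ge0$.

Let $h$ be the TM minimizer and $p_h=h'/\epsilon_\|$. The product
$ep_e$ equals the integral in (\ref{y}) taken up to $z$, and is
therefore positive. Thus $e,p_e>0$, and likewise $h,p_h>0$. The two
wave equations give
\begin{multline*}
(\kappa^2eh-p_ep_h)'=k^2(\epsilon_\|-\mu_\perp^{-1})\,ep_h\\
+k^2(\mu_\|-\epsilon_\perp^{-1})\,hp_e.
\end{multline*}
The right side is nonnegative, and positive wherever there is matter.
Integrating from $-\infty$ gives $\kappa^2>y_\TE y_\TM$, which is
equivalent to $r_+>0$.

(ii) {\it The amplitude $t_-$ changes sign under duality. It does not
decrease when $\epsilon$ is raised or $\mu$ is lowered, in the body or
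in the mirror.}

Duality \cite{Buhmann} interchanges $\epsilon$ and $\mu$ in both
objects. Since $J$ commutes with $\cD$ and anticommutes with $S$, it
replaces $Q$ by $-JQJ^{-1}$. Moreover $J\Psi_\TE=\Psi_\TM$ and
$J\Psi_\TM=-\Psi_\TE$. So duality interchanges $t_\TM$ and $t_\TE$. It
also interchanges $r_\TM$ and $r_\TE$, and leaves $F$ unchanged.

Next, vary the materials along a straight line. Differentiating
(\ref{T}) and using $SG=G^\dagger S$ gives
\begin{multline}\label{mono}
\dot Q=(1-G\chi)^\dagger\,S\dot\chi\,(1-G\chi)\\
+(G\chi)^\dagger\,S\dot\chi_m\,(G\chi).
\end{multline}
Now $S\dot\chi={\rm diag}(\dot\epsilon,-\dot\mu)$, and similarly for
the mirror. Thus $\dot Q\ge0$ for the stated changes, a monotonicity
of the kind familiar from the theory of composites \cite{Milton}. The
claim follows from
\[
t_-=\langle\Psi_\TM,Q\Psi_\TM\rangle+\langle\Psi_\TE,Q\Psi_\TE\rangle.
\]

(iii) {\it For every body and mirror, whatever the ordering of
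$\epsilon$ and $\mu$,}
\begin{equation}\label{avg}
\int_0^{2\pi}t_+\,\dd\phi>0.
\end{equation}

This is the central step. The average is needed, because $t_+$ can be
negative for a single direction of $\bk$. We will move $\phi$ into the
complex plane, to a line on which the integrand has a positive real
part.

First we prove a weighted passivity inequality, using the exponential
conjugation of Combes and Thomas \cite{Combes}. For a complex vector
$\bq$ let
\[
L_\bq=L+B_\bq,\qquad B_\bq=\xi^{-1}J\,\bq\times.
\]
The Hermitian part of $B_\bq$ is $B_{\Rea\bq}$, which has norm
$|\Rea\bq|/\xi$. Hence $G_\bq=L_\bq^{-1}$ is bounded and analytic for
$|\Rea\bq|<\xi$. For imaginary $\bq$ we have
$G_\bq=e^{-\bq\cdot\bx}Ge^{\bq\cdot\bx}$. By analyticity this remains
true, between compactly supported fields, for all $|\Rea\bq|<\xi$.
Therefore
\begin{equation}\label{Tq}
\cT_\bq\equiv\chi-\chi G_\bq\chi
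=e^{-\bq\cdot\bx}\,\cT\,e^{\bq\cdot\bx}.
\end{equation}
Given a field $v$, put $w=G_\bq\chi v$ and $U=v-w$. Then
$\cT_\bq v=\chi U=(L_\bq-\chi)w$. Taking the product with $v=U+w$
gives
\begin{multline}\label{pos}
\Rea\langle v,\cT_\bq v\rangle=\langle U,\chi U\rangle
+\langle w,\chi_mw\rangle\\
+\langle w,(1+B_{\Rea\bq})w\rangle.
\end{multline}
All three terms are nonnegative. The last is nonnegative because the
vacuum energy flux never exceeds the energy density. Since the body is
bounded, the right side of (\ref{Tq}) is entire in $\bq$. We use it to
define $\cT_\bq$ at $|\Rea\bq|=\xi$, where
$\Rea\langle v,\cT_\bq v\rangle\ge0$ then holds by continuity.

Equality there forces $\chi v=0$. To see this, approach $\bq$ along
$\lambda\bq$, $\lambda\uparrow1$. The fields $w$ converge locally in
$L^2$ to $e^{-\bq\cdot\bx}W$, where
$W=Ge^{\bq\cdot\bx}\chi v\in L^2$. If the left side of (\ref{pos})
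tends to zero, the limiting fields obey $\chi U=0$ and $\chi_mw=0$.
Then
\[
(1+\cD)W=e^{\bq\cdot\bx}(\chi U-\chi_mw)=0.
\]
So $W=0$, hence $w=0$ and $\chi v=\chi U=0$.

Now define
\[
f(\phi)=\langle\Psi_\TM-i\Psi_\TE,\,Q(\Psi_\TM+i\Psi_\TE)\rangle.
\]
Since $Q$ is self-adjoint, the cross terms are purely imaginary, and
$\Rea f=t_+$ for real $\phi$. By (\ref{waves}),
\begin{equation}\label{f}
f=\int\dd^3x\;e^{-i\bk\cdot\bx-\kappa z}\,
({\bf b},i{\bf b})\cdot
\cT\big[({\bf c},-i{\bf c})\,e^{i\bk\cdot\bx-\kappa z}\big],
\end{equation}
where ${\bf b}=\bar\bu+i\bs$ and ${\bf c}=\bu+i\bs$, and the dot
involves no complex conjugation. In this form $f$ is entire and
$2\pi$-periodic in $\phi$. Its integral over a period is therefore
unchanged by the shift $\phi\to\phi-i\eta$. Choose $k\sinh\eta=\xi$,
so that $k\cosh\eta=\kappa$. The shift leaves $k$ and $\kappa$ fixed,
and sends
\[
\hk\to(\kappa\hk-i\xi\bs)/k,\qquad
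\bs\to(\kappa\bs+i\xi\hk)/k.
\]
Consequently $i\bk\to i\kappa\hk+\xi\bs$, and
\begin{equation}\label{bc}
{\bf c}\to\frac k\xi(\hk+i\hz),\qquad
{\bf b}\to\frac k\xi(\hk-i\hz).
\end{equation}
The two polarization vectors have become complex conjugates. Thus
\begin{equation}\label{shift}
f(\phi-i\eta)=\langle v,\cT_{\xi\bs}\,v\rangle,
\end{equation}
where, on the body,
\[
v=\frac k\xi\big(\hk+i\hz,\,-i(\hk+i\hz)\big)\,
e^{\kappa(i\hk\cdot\bx-z)}.
\]
The weight $\bq=\xi\bs$ lies exactly on the boundary of the allowed
region, so (\ref{shift}) has a nonnegative real part. This real part
vanishes only if $\chi v=0$, that is, only if the real tensors
$\epsilon-1$ and $\mu-1$ annihilate both $\hk$ and $\hz$ almost
everywhere. If that happened for two nonparallel $\hk$, the body would
be vacuum. This proves (\ref{avg}).

We can now finish the proof. The coefficients $r_\pm$ do not depend on
$\phi$. By (i) and (iii), the term $r_+t_+$ in (\ref{F}) is strictly
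attractive for each body. Under the hypotheses, the system consisting
of $A$ and the mirror has everywhere a permittivity at least as large,
and a permeability at least as small, as the dual of the system
consisting of $B$ and the mirror. So (ii) gives $t_-^A\ge-t_-^B$.
Since $r_-\ge0$, every $\xi>0$ contributes a negative amount to
$F_A+F_B$, and the limit $\xi\to0$ contributes a nonpositive one. This
is (\ref{main}). Taking $A=B$ gives attraction, and duality gives the
last assertion. \hfill$\square$

The theorem also holds, with $\le$ in place of $<$, for the pressure
on bodies that are periodic in $x$ and $y$. These may extend to
$z=\infty$. Bloch decomposition gives (\ref{F}) with $t_\pm$ taken per
unit area. One drops the factors $e^{\pm i\bk\cdot\bx}$ and uses
$\cT_{i\bk}=\chi-\chi G_{i\bk}\chi$, acting on periodic fields. Steps
(i) and (ii) and the identity (\ref{pos}) are unchanged. The function
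$f$ is analytic for $|{\rm Im}\,\phi|<\eta$, because
$|{\rm Im}\,\bk|<\xi$ there. From (\ref{pos}),
\[
\|\cT_\bq v\|^2\le\|\chi\|\langle U,\chi U\rangle
\le\|\chi\|\,\|v\|\,\|\cT_\bq v\|,
\]
so $\|\cT_\bq\|\le\|\chi\|$ uniformly in $\bq$. As
${\rm Im}\,\phi\downarrow-\eta$, (\ref{bc}) shows that the bra and the
ket in $f$ converge to the same vector, uniformly in $\Rea\phi$. Hence
$\Rea f\ge-o(1)$ on these contours, and the integral in (\ref{avg}) is
nonnegative.

Several consequences and limits of the theorem deserve mention.

1. No grating, particle array or metamaterial made of constituents with
$1\le\mu\le\epsilon$ is repelled by a flat metallic or dielectric
plate. No effective medium approximation is involved. For such a
nonmagnetic plate, isotropic diamagnetic constituents may be added as
well. In this case (\ref{y}) gives $r_\TM\ge0\ge r_\TE$, so the
attraction increases with $Q$. By (\ref{mono}), lowering $\mu$ from
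one to a smaller positive value only increases $Q$.

2. When repulsion does occur, it is bounded. Let
$\epsilon_m\ge\mu_m$, let $A$ be any body, and take $B$ with
$\epsilon_B=\mu_A$ and $\mu_B=1$. Then (\ref{main}) gives
\[
F(\epsilon,\mu)<|F(\mu,1)|.
\]
The repulsion of a body is always weaker than the attraction of a
nonmagnetic body of the same shape whose permittivity equals the
original permeability. Boyer's factor $7/8<1$ \cite{Boyer} is the
ideal planar instance.

3. If $\epsilon_m=\mu_m$, then $r_-=0$ and only steps (i) and (iii)
are needed. An impedance-matched mirror therefore attracts every body
with $\epsilon,\mu\ge1$, whether it is mainly electric or mainly
magnetic.

4. The threshold $\mu=\epsilon$ cannot be improved. This follows from
the known repulsion of thin magnetic plates \cite{Inui,Shelden}. For
an isotropic film of thickness $d$ and constant $\epsilon,\mu$, to
first order in $d$,
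\[
r_\TM^{\rm film}-r_\TE^{\rm film}=\frac{d(\epsilon-\mu)}{2\kappa}
\Big(\kappa^2+\xi^2+\frac{k^2}{\epsilon\mu}\Big).
\]
Its zero-temperature pressure in front of an ideal conductor is then
\begin{equation}\label{film}
P=\frac{(\mu-\epsilon)\,d}{8\pi^2a^5}
\Big(2+\frac1{\epsilon\mu}\Big)+O(d^2/a^6).
\end{equation}
Together with the theorem, this shows that a nondispersive isotropic
material can be shaped so as to be repelled by an ideal conductor
{\it if and only if} $Z>1$. The film may equally be regarded as the
mirror, so the condition $\epsilon_m\ge\mu_m$ is sharp too.

5. The mirror must be isotropic in its plane. The mechanism of
(\ref{pair}) survives all multiple reflections in the following
example, a magnetodielectric variant of the twisted polarizers of
\cite{Nussinov}. Unlike the birefringent repulsion of \cite{Somers},
it needs no medium in the gap. Take two half-spaces at $T=0$ with
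\[
\epsilon=1+(\epsilon_0-1)\bn\bn,\qquad \mu=1+(\mu_0-1)\bn\bn,
\]
where $\epsilon_0\ge\mu_0>1$ are constants. The axis $\bn$ is along
$x$ in one half-space and along $y$ in the other.

The field components perpendicular to $\bn$ are expressed through
$E_n$ and $H_n$ just as in vacuum. The interface conditions thus
reduce to continuity of $E_n$, $H_n$ and their $z$ derivatives. The
component $E_n$ is reflected with coefficient
\[
\frac{\kappa-\kappa_e}{\kappa+\kappa_e},\qquad
\kappa_e^2=\kappa^2+(\epsilon_0-1)(\xi^2+k_n^2),
\]
and $H_n$ likewise with $\mu_0$ in place of $\epsilon_0$. As
$\mu_0\to\infty$ both coefficients tend to $-1$, whatever the ratio
$\epsilon_0/\mu_0$. The limit is the soft-and-hard boundary
$E_n=H_n=0$ \cite{Kildal}.

Write $\bn=\hk\cos\beta+\bs\sin\beta$ and $\gamma=\xi/\kappa$, and let
$\alpha=\arg(\cos\beta+i\gamma\sin\beta)$. For upward and downward
waves with amplitudes $A^\uparrow$ and $A^\downarrow$ at the surface,
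\begin{multline*}
E_n\pm iH_n\propto e^{\pm i\alpha}(A^\uparrow_\TM\mp iA^\uparrow_\TE)\\
-e^{\mp i\alpha}(A^\downarrow_\TM\mp iA^\downarrow_\TE).
\end{multline*}
It follows that the reflection matrices have norm at most one, so the
limit may be taken inside the energy integral. In the limit, the round
trip has eigenvalues $e^{\pm i\vartheta-2\kappa a}$ with
$\vartheta=2[\alpha(\beta+\pi/2)-\alpha(\beta)]$, so that
\[
\cos\vartheta=1-\frac{2\gamma^2}
{\gamma^2+(1-\gamma^2)^2\sin^2\beta\cos^2\beta}.
\]
Expanding the logarithm and integrating over $\kappa$ gives the energy
per unit area,
\begin{equation}\label{cross}
E=-\frac1{8\pi^2a^3}\sum_{l\ge1}
\frac{\langle\cos l\vartheta\rangle}{l^4},
\end{equation}
where the average is uniform in $\beta$ and in $\gamma\in[0,1]$. The
$\beta$ average of $\cos\vartheta$ is $1-4\gamma/(1+\gamma^2)$, so
$\langle\cos\vartheta\rangle=1-2\ln2$. The terms with $l\ge2$ sum to
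at most $\zeta(4)-1$ in modulus. Therefore
\begin{equation}\label{crossP}
P=\frac{3E}a\ge\Big(\frac{2\ln2}{\zeta(4)}-1\Big)\frac{\pi^2}{240a^4}
>0.28\,\frac{\pi^2}{240a^4}.
\end{equation}
The last bound also holds for all sufficiently large finite $\mu_0$,
uniformly in $\epsilon_0\ge\mu_0$. Two identical plates with
$\epsilon\ge\mu$ can thus repel at every distance, even as
$\mu_0/\epsilon_0\to0$.

Finally, consider the $n=0$ term, which is the leading term at high
temperature. Suppose that the response of the body stays bounded as
$\xi\to0$, and that $\xi^2\epsilon_m$ and $\xi^2\mu_m$ tend to zero
uniformly, as they do for insulators and Drude metals. The trial
function $e^{k(z+a)}$ in (\ref{y}) gives $r_\TM,r_\TE\ge-o(1)$. Also
$\xi S\Psi_\TM=\xi\Psi_\TM+O(\xi)$ and
$-\xi S\Psi_\TE=\xi\Psi_\TE+O(\xi)$. Equation (\ref{pos}) at $\bq=0$,
with $\|\cT\|\le\|\chi\|$, then gives
$\xi^2t_\TM,\xi^2t_\TE\ge-o(1)$. So this term is never repulsive,
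whatever the ordering of $\epsilon$ and $\mu$. This extends the
high-temperature statement of \cite{KKMR} to arbitrary shapes.

These results narrow the experimental search for magnetic repulsion.
Within local, reciprocal electrodynamics in equilibrium, no patterning
of a ferrite or garnet will make a flat metal plate repel it, unless
$\mu$ exceeds $\epsilon$ at some imaginary frequency. For an
insulating sample facing a Drude metal, this must happen at a nonzero
Matsubara frequency, which at room temperature means
$\xi\gtrsim2.5\times10^{14}\,{\rm s}^{-1}$. If no such material is
available, both objects must be structured or anisotropic. Equation
(\ref{crossP}) shows that a low impedance is then no obstacle in
principle, although that example still needs a large permeability. How
small the permeability can be made in such a design remains open.

\end{document}
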